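\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\CD}{\mathcal{CD}}
\newcommand{\MD}{\mathcal{MD}}
\newcommand{\supply}{\mathfrak{s}}
\newcommand{\demand}{\mathfrak{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The Diameter of a Transportation Polytope\\ as a Function of its Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph of an $m{\times}n$--transportation polytope is known to have diameter at most $m+n-1$, and some margins attain this bound. We determine the diameter of the individual polytope. Let $u_1$ be the largest margin, let $U$ be the total of the other supplies, and let $\tau$ be the largest number of demands that can be packed into two bins, each with load less than $U$.

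We prove three results. First, the graph diameter and the monotone diameter of a non-degenerate transportation polytope both equal $m-1+\tau$, except for an explicit family of margins where they may be one less. Second, for generic margins all four diameters in the circuit hierarchy of Borgwardt, De Loera, Finhold and Miller are within one of this number. Third, sorting the margins determines the diameter up to one, while computing it exactly is both NP-hard and coNP-hard, already for $m=2$.
\end{abstract}

\section{Introduction}

Let $m,n\geq 2$, and let supplies $u_1,\dots,u_m>0$ and demands $v_1,\dots,v_n>0$ have the same total $S$. The $m{\times}n$--\emph{transportation polytope} with these \emph{margins} is
\[
P=\Big\{y\in\R^{m\times n}\ :\ \sum_{j=1}^n y_{ij}=u_i,\quad \sum_{i=1}^m y_{ij}=v_j,\quad y_{ij}\geq 0\Big\}.
\]
We write $u(I)=\sum_{i\in I}u_i$ and $v(J)=\sum_{j\in J}v_j$. The polytope is \emph{non-degenerate} if $u(I)\neq v(J)$ for all non-empty proper subsets $I\subset[m]$ and $J\subset[n]$.

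Two parameters of $P$ limit what the simplex method can achieve. The \emph{graph diameter} $\CD_e$ is the largest distance between two vertices in the graph of $P$. The \emph{monotone diameter} $\MD$ is the least number $L$ such that, for every linear cost function, every vertex is joined to every optimal vertex by a walk of at most $L$ edges along which the cost never increases.

Weaker notions arise from \emph{circuit walks} \cite{bdf-16,bdfm}. A step of such a walk alternately raises and lowers the flow, by a common amount, along a cycle of $K_{m,n}$. The diameter $\CD$ allows arbitrary steps, $\CD_f$ requires the walk to stay in $P$, and $\CD_{fm}$ also requires each step to be as long as $P$ permits. Thus
\[
\CD\leq\CD_f\leq\CD_{fm}\leq\CD_e\leq\MD .
\]

For non-degenerate $P$, the Hirsch bound is $m+n-1-\mu$, where $\mu$ counts the \emph{critical} entries, those that are positive throughout $P$. Early diameter bounds are surveyed in \cite{dk,ykk}, and the first linear one is due to Brightwell, van den Heuvel and Stougie \cite{bhs}. Borgwardt, De Loera, Finhold and Miller \cite{bdfm} proved the Hirsch bound for $m=3$, and $\MD\leq n$ for $m=2$. They also constructed margins with $\CD\geq\min\{(m-1)(n-1),m+n-1\}$. Borgwardt, De Loera and Finhold \cite{bdf-18} then proved the Hirsch bound on $\CD_e$ for all $m$ and $n$. Blanchard, De Loera and Louveaux \cite{bdl} bounded $\MD$ by a polynomial in $n$ for each fixed $m$.

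These results settle the worst case of the graph diameter, but they do not give the diameter of a given polytope. That is our aim. After transposing and reordering, we assume throughout that
\[
u_1\geq u_2\geq\dots\geq u_m\qquad\text{and}\qquad u_1\geq v_j\ \text{ for all } j .
\]
We put $U=S-u_1$ and
\begin{align*}
\tau&=\max\{\,|A|+|B|\ :\ A,B\subseteq[n]\text{ disjoint},\ v(A)<U,\ v(B)<U\,\},\\
D&=m-1+\tau .
\end{align*}
One boundary case needs a name. A \emph{split} is a partition $[n]=A\cup\{q\}\cup B$, written $(A,q,B)$, with $v(A),v(B)<U$. We call the margins \emph{exceptional} if $\tau=n-1$ and every split satisfies
\[
v(A),v(B)<u_2\qquad\text{and}\qquad v_q>v_j\ \text{ for all } j\neq q .
\]
This can only happen if $u_1>S/2$ (Lemma \ref{lem:tau}).

\begin{theorem}\label{thm:main}
Every $m{\times}n$--transportation polytope satisfies $\MD\leq D$. If it is non-degenerate, then
\[
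\CD_e=\MD=D=m-1+\tau,
\]
unless the margins are exceptional, in which case $D-1\leq\CD_e\leq\MD\leq D$.
\end{theorem}

The critical entries of a non-degenerate polytope are the $y_{1j}$ with $v_j>U$, and such a demand fits into neither bin. So $D\leq m+n-1-\mu$, and Theorem \ref{thm:main} contains the Hirsch bound, even in its monotone form. The improvement can be arbitrarily large. If $P$ is non-degenerate, all $v_j=1$ and $1<U<(n-1)/2$, then the Hirsch bound is $m+n-1$, whereas the diameter is $m-1+2\lfloor U\rfloor$. The theorem also tells us that the Hirsch bound is attained by all reasonably balanced margins.

\begin{corollary}\label{cor}
Let $P$ be non-degenerate.
\begin{enumerate}
\item Suppose $u_1\leq S/2$. Then $\CD_e=m+n-1$ if the demands can be divided into two sets, each of total greater than $u_1$, and $\CD_e=m+n-2$ otherwise. The first alternative holds whenever $u_1\leq S/3$.
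\item Let $t$ be the largest number such that the $t$ smallest demands have total less than $2U$. Then $\CD_e,\MD\in\{m+t-2,\,m+t-1\}$.
\end{enumerate}
\end{corollary}

Next we turn to the rest of the hierarchy. We call the margins \emph{generic} if $u_1,\dots,u_m,v_1,\dots,v_{n-1}$ are linearly independent over $\mathbb{Q}$. Almost all margins are generic, and generic margins are non-degenerate.

\begin{theorem}\label{thm:hierarchy}
Every transportation polytope with generic margins satisfies
\[
D-1\leq\CD=\CD_f\leq\CD_{fm}\leq\CD_e\leq\MD\leq D .
\]
If $\tau\neq n-1$, then all five diameters equal $D$.
\end{theorem}

A gap of one between $\CD_{fm}$ and $\CD_e$ was found in \cite{bdfm} for $m=2$. By Theorem \ref{thm:hierarchy}, no generic transportation polytope has a larger gap anywhere in the hierarchy.

Our last result shows that the error of one in Corollary \ref{cor} cannot be removed in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

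\begin{theorem}\label{thm:hard}
Deciding whether a non-degenerate $2{\times}n$--transportation polytope with integer margins has $\CD_e\geq k$ is NP-hard. It is also coNP-hard, even for exceptional margins and $k=D$.
\end{theorem}

In particular, both values in Theorem \ref{thm:main} occur for exceptional margins. Unless $\mathrm{NP}=\mathrm{coNP}$, no short certificate, such as a packing, can characterize the larger one. Black and Steiner \cite{bs} recently proved that the diameter of a simple polytope is NP-hard to compute, by repeatedly truncating fractional knapsack polytopes. Theorem \ref{thm:hard} shows that no truncation is needed. Its second half adapts their gadget for the distance between two given vertices.

We leave two cases open. For exceptional margins we give an exact criterion only when $m=2$. For degenerate margins we prove only the upper bound, and the formula does fail there: the assignment polytope has diameter $2$ for $n\geq4$ \cite{br}.

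Section \ref{sec:prelim} fixes notation. Section \ref{sec:lower} proves the lower bounds. Section \ref{sec:upper} constructs monotone walks of length at most $D$ and completes the proofs of Theorems \ref{thm:main} and \ref{thm:hierarchy}. Section \ref{sec:two} treats $m=2$ and proves Theorem \ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $P$ is non-degenerate. Then $v_j<u_1$ for all $j$, and no sum $v(J)$ equals $u_1$, $u_2$ or $U$.

The complete bipartite graph $K_{m,n}$ has supply nodes $\supply_1,\dots,\supply_m$ and demand nodes $\demand_1,\dots,\demand_n$. The \emph{support} of $y\in P$ consists of the edges $\{\supply_i,\demand_j\}$ with $y_{ij}>0$. We use the following classical description.

\begin{proposition}[see \cite{kw} and {\cite[Chapter 6]{ykk}}]\label{prop:trees}
A point of a transportation polytope is a vertex if and only if its support is a forest. Two distinct vertices are adjacent if and only if the union of their supports contains exactly one cycle. In the non-degenerate case, the support of every vertex is a spanning tree.
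\end{proposition}

As in \cite{bdfm}, we denote vertices and their trees by the same letters $O$ (original), $C$ (current) and $F$ (final). The flow of $C$ is $y^C$.

A \emph{pivot} at $C$ inserts an edge $\{\sigma,\delta\}\notin C$, where $\sigma$ is a supply node and $\delta$ a demand node. On the path in $C$ from $\delta$ to $\sigma$, the edges traversed from their demand end to their supply end lose flow, and the others gain flow. Exactly one edge is deleted. Removing an edge $g$ from $C$ leaves two subtrees, which we call the \emph{supply side} and the \emph{demand side} of $g$, according to the end of $g$ they contain. So $g$ loses flow exactly when $\sigma$ is on its supply side and $\delta$ on its demand side.

An edge walk from $O$ to $F$ has at least $|O\setminus F|$ steps. If it has exactly that many, it never deletes an edge of $O\cap F$. We write
\[
\kappa=\max_{O,F}|O\setminus F| ,
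\]
so that $\CD_e\geq\kappa$. The support of any point of $P$ contains the support of a vertex. Hence
\begin{equation}\label{eq:supports}
\kappa\geq m+n-1-\ell\quad\text{if two points of $P$ share at most $\ell$ support edges.}
\end{equation}
To describe a point of $P$, it suffices to distribute the supplies $u_2,\dots,u_m$ without exceeding any demand, and to let $\supply_1$ deliver the rest. We say that a set of demands is \emph{filled} if it receives nothing from $\supply_1$.

\begin{lemma}\label{lem:tau}
If $u_1\leq S/2$, then $\tau\geq n-1$ and the margins are not exceptional. If $u_1\leq S/3$, then $\tau=n$. The number $t$ of Corollary \ref{cor} satisfies $t-1\leq\tau\leq t$.
\end{lemma}

\begin{proof}
Let $u_1\leq S/2$, and let $v_j$ be a largest demand. As $v_j<S/2$, there is an inclusion-minimal $Y\subseteq[n]\setminus\{j\}$ with $v(Y)>S/2$. For any $q\in Y$, both $Y\setminus\{q\}$ and $[n]\setminus Y$ have total at most $S/2\leq U$, hence less than $U$. This gives a split with $v_q\leq v_j$ and $q\neq j$.

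If $u_1\leq S/3$, take a minimal $A$ with $v(A)>u_1$. Then $v(A)<2u_1$. So $A$ and its complement both have total greater than $u_1$, that is, both have total less than $U$.

Clearly $\tau\leq t$. List the $t$ smallest demands, and let $A$ be the longest initial segment with total less than $U$. After omitting the next demand, if there is one, the remainder has total less than $U$. So $\tau\geq t-1$.
\end{proof}

\section{Lower bounds for the hierarchy of diameters}\label{sec:lower}

\subsection{Vertices that are far apart}

We treat the cases $\tau\leq n-2$, $\tau=n-1$ and $\tau=n$ in turn.

\begin{lemma}\label{lem:low}
If $\tau\leq n-2$, then $\kappa\geq D$.
\end{lemma}

\begin{proof}
Let $A,B$ attain $\tau$, and let $q\neq q'$ lie outside $A\cup B$. By maximality, $v(A)+v_q>U$ and $v(B)+v_{q'}>U$. For a first point, let $\supply_2,\dots,\supply_m$ fill $A$ and send the rest to $\demand_q$. For a second point, let them fill $B$ and send the rest to $\demand_{q'}$. The only possible common edges are the $n-\tau$ edges $\{\supply_1,\demand_j\}$ with $j\notin A\cup B$. Now apply \eqref{eq:supports}.
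\end{proof}

In the next case, counting edges is not always enough. The last part of the proof extends the $2{\times}3$ example of \cite{bhs}, in which every walk has to delete a common edge.

\begin{lemma}\label{lem:middle}
If $\tau=n-1$, then $\kappa\geq D-1$. If moreover the margins are not exceptional, then $\CD_e\geq D$.
\end{lemma}

\begin{proof}
Here $D=m+n-2$. Let $(A,q,B)$ be a split with $a=v(A)\geq b=v(B)$. Since $\tau<n$ and $v_q<u_1$, we have
\[
U-a\leq U-b<v_q\qquad\text{and}\qquad U<a+b .
\]
Lay out the supplies $u_2,\dots,u_m$ as consecutive intervals of $[0,U]$. For a point $y$, fill $A$ from $[0,a]$ and send $[a,U]$ to $\demand_q$. For a point $y'$, fill $B$ from $[U-b,U]$ and send $[0,U-b]$ to $\demand_q$. As $U-b<a$, at most one node $\supply_p$ with $p\geq2$ serves $\demand_q$ in both points. The only other common edge is $\{\supply_1,\demand_q\}$. So $\kappa\geq D-1$ by \eqref{eq:supports}.

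Now assume that the margins are not exceptional.

\medskip
\textbf{Case 1:} Some split has $a>u_2$.

We use this split above. If there is no such node $\supply_p$, then $\kappa\geq D$. Otherwise, let $G$ and $H$ be the sets of supplies before and after $\supply_p$ in the layout. Then $u(G)<U-b$ and $u(H)<U-a$. We define two new points.
\begin{itemize}
\item In $y$, send $H$ to $\demand_q$ and $\supply_p$ to $A$. Let $G$ fill the rest of $A$ and send what remains to $B$. This is feasible, because $u(H)<v_q$, $u_p<a<u_p+u(G)$, and the remainder is at most $U-a<b$.
\item In $y'$, send $G$ to $\demand_q$ and $H$ to $B$. Let $\supply_p$ fill the rest of $B$ and send what remains to $\demand_q$. This is feasible, because $u(H)<b<u(H)+u_p$, and $\demand_q$ receives $U-b<v_q$.
\end{itemize}
These points can only share the edge $\{\supply_1,\demand_q\}$. So $\CD_e\geq\kappa\geq D$.

\medskip
\textbf{Case 2:} Every split has $v(A),v(B)<u_2$.

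Then there is a split $(A,q,B)$ and an index $j\neq q$ with $v_j\geq v_q$. We name the two sets so that $j\in B$. Put $r=U-u_2$. From $v(A)+v(B)<2u_2$ we get
\begin{equation}\label{eq:vq}
v_j\geq v_q>u_1+r-u_2\geq r .
\end{equation}
Consider the following two spanning trees.
\begin{itemize}
\item In $O$, join $\supply_1$ to $B$, join $\supply_2$ to $A$, and join all supply nodes to $\demand_q$.
\item In $F$, join $\supply_1$ to $A$ and $\supply_2$ to $B$, join both to $\demand_q$, and join $\supply_3,\dots,\supply_m$ to $\demand_j$.
\end{itemize}
Both carry positive flows, since $v(A),v(B)<u_2\leq u_1$ and $v_j>r$. Their common edges are $\{\supply_1,\demand_q\}$ and $\{\supply_2,\demand_q\}$, so $|O\setminus F|=D-1$.

Suppose that a walk of length $D-1$ joins them. Every tree $C$ on it contains the two common edges. Let $Z=Z(C)$ be the set of demands in the component of $\supply_1$ in $C-\demand_q$. The supplies in this component have total between $u_1$ and $u_1+r$. This total exceeds $v(Z)$ by $y^C_{1q}\in(0,v_q)$. Therefore $u_1-v_q<v(Z)<u_1+r$. We claim that in fact
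\begin{equation}\label{eq:window}
u_1+r-v_q<v(Z)<u_1+r .
\end{equation}
If the left inequality failed, then $v(Z)<u_2$ by \eqref{eq:vq}, and $Z'=[n]\setminus(Z\cup\{q\})$ would satisfy $u_2\leq v(Z')<U$. The split $(Z,q,Z')$ would contradict the assumption of Case 2.

Each pivot of the walk cuts off a subtree that contains none of $\supply_1,\supply_2,\demand_q$ and attaches it elsewhere. So in a single pivot $Z$ only grows or only shrinks. As $j\in B=Z(O)$ and $j\notin A=Z(F)$, some pivot lowers $v(Z)$ by at least $v_j\geq v_q$. This contradicts \eqref{eq:window}. Hence $\CD_e\geq D$.
\end{proof}

\begin{lemma}\label{lem:top}
If $\tau=n$, then $P$ has two vertices without a common edge. That is, $\kappa=D=m+n-1$.
\end{lemma}

\begin{proof}
Since $\tau=n$, the demands can be divided into two sets of total greater than $u_1$. Let $\alpha$ and $\beta$ be the largest sums $u(I)$ and $v(J)$, respectively, that are at most $S/2$. Then $\alpha\geq u_1$ and $\beta>u_1$, and $\alpha\neq\beta$ by non-degeneracy. The conclusion is invariant under transposition. So we may give up our normalization and assume instead that
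\[
\beta<\alpha\leq S/2,\qquad u_i<\beta\ \text{ for all } i,\qquad v_j\leq\beta\ \text{ for all } j .
\]

We merge the supplies and the demands into a few groups. A feasible flow between groups can be spread over their members proportionally. By \eqref{eq:supports}, it is thus enough to find two flows between groups with disjoint supports.

No sum $v(J)$ lies strictly between $\beta$ and $S-\beta$. Take a set of demands of total $\beta$, one further demand, and the set of all remaining demands. This gives three non-empty groups, with totals $\beta=b_1\geq b_2\geq b_3$ after ordering. In particular $S\leq3\beta$.

Call a grouping of the supplies \emph{admissible} if every group has total less than $\beta$ and the groups can be divided into two families, each of total greater than $\beta$. The grouping into singletons is admissible, because $\beta<\alpha\leq S-\alpha$. Choose an admissible grouping with the fewest groups, and let their totals be $g_1\geq g_2\geq\cdots$. Each family contains at least two groups. Two groups in the same family have a sum greater than $\beta$, for otherwise we could merge them.

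If there are four groups, it follows that $g_1+g_4>\beta$ and $g_2+g_3>\beta$.

If there are more, one family has at least three groups. Then a group of this family and a group of the other family also have a sum greater than $\beta$. Otherwise we could merge them and put the result into the other family. So any two groups have a sum greater than $\beta$. As $S\leq3\beta$, there are exactly five groups, and each has total less than $S-2\beta\leq b_3$.

The following table lists the demand groups served by each supply group, in two flows $y$ and $y'$.
\[
\begin{array}{l|c|ccccc|l}
 & & g_1&g_2&g_3&g_4&g_5&\text{feasible because}\\\hline
\text{four groups,} & y & 2,3&1&1,3&2& & g_2<b_1<g_2+g_3,\ \ g_4<b_2<g_4+g_1\\
g_3<b_2 & y' & 1&2,3&2&1,3& & g_1<b_1<g_1+g_4,\ \ g_3<b_2<g_3+g_2\\\hline
\text{four groups,} & y & 2,3&1&1,3&3& & g_2<b_1<g_2+g_3,\ \ b_2<g_1\\
g_3>b_2 & y' & 1&2,3&2&1,2& & g_1<b_1<g_1+g_4,\ \ b_3<g_2\\\hline
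\text{five groups} & y & 1&1,2&2&2,3&3& g_1<b_1<g_1+g_2,\ \ g_5<b_3<g_5+g_4\\
 & y' & 2&3&1,3&1&1,2& g_1<b_2<g_1+g_5,\ \ g_2<b_3<g_2+g_3
\end{array}
\]
In each row, the inequalities show that two of the demand groups can be met exactly, and the third receives all that is left. In each case the supports of $y$ and $y'$ are disjoint.
\end{proof}

\subsection{Circuit distances for generic margins}

The next lemma transfers the bounds on $\kappa$ to the bottom of the hierarchy. Its upper bound is the sign-compatible decomposition of \cite{bdf-16}. Its lower bound is an arithmetic version of the perturbation argument in \cite[Lemma 2]{bdfm}.

\begin{lemma}\label{lem:generic}
For generic margins, $\CD=\CD_f=\kappa$.
\end{lemma}

\begin{proof}
Let $O,F$ be vertices, and put $k=|O\setminus F|$ and $z=y^F-y^O$. The matrices with zero margins and support in $O\cup F$ form a space of dimension $k$. Those among them whose entries are zero or have the sign of the corresponding entry of $z$ form a pointed cone, whose extreme rays are circuits. By Carath\'eodory's theorem, $z$ is a positive combination of at most $k$ of these circuits. Adding them one at a time keeps each entry between its values in $y^O$ and $y^F$. So there is a feasible circuit walk of length at most $k$.

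Conversely, let $z=\sum_{i=1}^\ell\lambda_ig^i$ with circuits $g^i$. The $g^i$ are integral, so all entries of $z$ lie in the $\mathbb{Q}$-span of $\lambda_1,\dots,\lambda_\ell$. The $m+n-1$ positive entries of $y^O$ span the same $\mathbb{Q}$-vector space as the margins, so they are linearly independent over $\mathbb{Q}$. Since $z_e=-y^O_e$ for the $k$ edges $e\in O\setminus F$, we get $\ell\geq k$.
\end{proof}

\section{The graph diameter and the monotone diameter}\label{sec:upper}

We now construct a monotone walk of length at most $D$. It inserts only edges of $F$, marks them, and never deletes a marked edge. This principle comes from \cite{bdfm}. From \cite{bdf-18} we take the order of insertion along a rooted copy of $F$, together with the two reasons why a marked edge survives a pivot. Moving a root to an end of the deleted edge is familiar from Orlin's network simplex algorithm \cite{orlin}.

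We add two rules. We always insert at a node of least potential, which makes the walk monotone. We also postpone $\supply_1$ for as long as possible, which produces the two bins in the definition of $\tau$.

\subsection{A marking system with potentials}

Fix a cost vector $c$, an optimal vertex $F$ and a starting vertex $O$. Adding constants to rows and columns of $c$ changes the cost on $P$ only by a constant. As $F$ is non-degenerate and optimal, we may therefore assume that $c_e=0$ for $e\in F$ and $c_e\geq0$ for all $e$.

A \emph{potential} of a tree $C$ is a function $\pi$ on the nodes with $\pi(\delta)-\pi(\sigma)=c_{\sigma\delta}$ for every edge $\{\sigma,\delta\}\in C$. Here and below, $\sigma$ is a supply node and $\delta$ a demand node. The potential is unique up to an additive constant. Inserting an edge $\{\sigma,\delta\}\in F$ changes the cost by $\pi(\sigma)-\pi(\delta)$ per unit of flow.

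We root $F$ at $\supply_1$. The words \emph{parent} and \emph{child} always refer to $F$. For a node $x\neq\supply_1$, let $e(x)$ be the edge from $x$ to its parent.

\begin{lemma}\label{lem:safe}
Let $y\in P$, let $M\subseteq F$, and let $\Delta$ be a set of demand nodes. Assume that
\begin{enumerate}
\item every support edge of $y$ at a node of $\Delta$ belongs to $M$, and
\item if $\sigma$ is a supply node with $e(\sigma)\in M$, then all children of $\sigma$ belong to $\Delta$.
\end{enumerate}
Then $y_{e(\delta)}\geq y^F_{e(\delta)}>0$ for all $\delta\in\Delta$. If all children of $\supply_1$ belong to $\Delta$, then $y=y^F$.
\end{lemma}

\begin{proof}
By induction from the leaves of $F$, we show that $y_{e(\delta)}\geq y^F_{e(\delta)}$ for $\delta\in\Delta$, and that $y_{e(\sigma)}\leq y^F_{e(\sigma)}$ for $e(\sigma)\in M$. Apart from $e(\delta)$, a node $\delta\in\Delta$ receives flow only on edges $e(\sigma)\in M$ from its children. None of these carries more than in $F$, so $e(\delta)$ carries at least as much as in $F$. If $e(\sigma)\in M$, then each edge from $\sigma$ to a child carries at least as much as in $F$, so $e(\sigma)$ carries at most as much.

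For the last claim we descend from the root. Each edge from $\supply_1$ to a child carries at least its flow in $F$. These flows in $F$ add up to $u_1$, so equality holds on each edge. Suppose that equality holds on $e(\delta)$, where $\delta\in\Delta$. Then the edges from $\delta$ to its children carry the same total as in $F$, and none carries more than in $F$. So equality holds on each such edge $e(\sigma)$. It is then a support edge and lies in $M$, and the argument used at $\supply_1$ applies at $\sigma$. Thus $y$ agrees with $y^F$ on $F$, and hence everywhere.
\end{proof}

During the walk we maintain a current tree $C$, with potential $\pi$, and a set $M\subseteq C\cap F$ of \emph{marked} edges. A demand node is \emph{closed} if all its edges in $C$ are marked. A marked edge is \emph{settled} if it equals $e(\delta)$ for a closed demand node $\delta$, and \emph{active} otherwise. The two ends of a marked edge $g$ have the same potential, which we denote by $\pi(g)$. The marking is \emph{valid} if the following hold.
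\begin{enumerate}
\item[(M1)] If $\sigma$ is a supply node and $e(\sigma)$ is marked, then all children of $\sigma$ are closed.
\item[(M2)] The set $R$ of nodes that lie on the demand side of every active edge is non-empty.
\item[(M3)] If $x$ lies on the supply side of an active edge $g$, then $\pi(x)\geq\pi(g)$.
\end{enumerate}
The empty marking of $O$ is valid. By (M1), Lemma \ref{lem:safe} applies to $y^C$ and the set of closed nodes. In particular, $e(\delta)$ belongs to $C$ and is settled whenever $\delta$ is closed. Note also that an edge of $C$ which is not active has both or none of its ends in $R$.

A \emph{candidate} is a supply node in $R$ whose potential is minimal among all nodes.

\begin{lemma}\label{lem:candidate}
Every valid marking has a candidate.
\end{lemma}

\begin{proof}
Let $x\notin R$, and follow $C$ from $x$ until $R$ is first reached. The last edge is active, and $x$ is on its supply side. By (M3), its end in $R$ has potential at most $\pi(x)$. So $\pi$ attains its minimum at a node of $R$.

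Suppose that this is a demand node $\delta$. It is incident to an edge $\{\sigma,\delta\}\in C$ that is not active: an unmarked edge if $\delta$ is not closed, and $e(\delta)$ if it is. Then $\sigma\in R$ and $\pi(\sigma)=\pi(\delta)-c_{\sigma\delta}\leq\pi(\delta)$. So $\sigma$ is a candidate.
\end{proof}

\begin{lemma}\label{lem:step}
Let $C\neq F$ have a valid marking, and let $\sigma$ be a candidate. Then there is an unmarked edge $e=\{\sigma,\delta\}\in F$ such that marking $e$, after inserting it if $e\notin C$, gives a valid marking. The pivot, if there is one, does not increase the cost and does not delete a marked edge.
\end{lemma}

\begin{proof}
As $\sigma\in R$, no active edge is incident to $\sigma$. So every marked edge at $\sigma$ leads to a closed child. If some edge from $\sigma$ to a child is unmarked, let $e$ be such an edge. Otherwise all children of $\sigma$ are closed. Then $\sigma\neq\supply_1$ by Lemma \ref{lem:safe}, and we take the unmarked edge $e=e(\sigma)$.

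No unmarked edge is added to the tree, so closed nodes stay closed. Hence (M1) is preserved, and $e$ is the only edge that can become active.

\medskip
\textbf{Case 1:} $e\in C$.

Since $e$ was not active, we have $\delta\in R$. Also, $\delta$ lies on the demand side of $e$. So (M2) holds after marking $e$. Condition (M3) holds for $e$ because $\pi(\sigma)$ is minimal.

\medskip
\textbf{Case 2:} $e\notin C$.

The pivot does not increase the cost, since $\pi(\sigma)\leq\pi(\delta)$. Let $h$ be the deleted edge, let $K$ be its supply side and $L$ its demand side. Then $\sigma\in K$ and $\delta\in L$. As $\sigma\in R$, the edge $h$ is not active. Apply Lemma \ref{lem:safe} to the new vertex, the set $M\cup\{e\}$ and the nodes that were closed before the pivot. It shows that $h$ is not settled. So $h$ is unmarked.

The new tree $C'$ has a potential $\pi'$ that equals $\pi$ on $K$ and $\pi-(\pi(\delta)-\pi(\sigma))$ on $L$. Let $z\in L$ be the demand end of $h$. We check that, in $C'$, the node $z$ is on the demand side of every active edge, and that (M3) holds.

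The supply side of $e$ is $K$. It does not contain $z$, and $\pi'\geq\pi(\sigma)=\pi'(e)$ on it. Now let $g$ be an edge that was active before, and let $W$ be its supply side in $C$. Note that $\sigma\notin W$.
\begin{itemize}
\item Suppose that $g$ lies in $K$. In $C'$ the subtree $L$ is attached at $\sigma$, so the new supply side of $g$ is $W\cap K$. It does not contain $z$, and the potentials on $K$ are unchanged.
\item Suppose that $g$ lies in $L$. Then $K\cup\{z\}$ is connected in $C-g$ and contains $\sigma$, so it is disjoint from $W$. The new supply side of $g$ is $W$ if $\delta\notin W$, and $W\cup K$ if $\delta\in W$. Neither set contains $z$. The potentials of $g$ and of all nodes of $W$ have changed by the same amount. Finally, if $\delta\in W$, then
\[
\pi'(g)\leq\pi'(\delta)=\pi(\sigma)\leq\pi'(x)\quad\text{for all } x\in K .
\]
\end{itemize}
So the new marking is valid.
\end{proof}

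\subsection{Postponing the largest supply}

\begin{lemma}\label{lem:upper}
Every transportation polytope, degenerate or not, satisfies $\MD\leq D$.
\end{lemma}

\begin{proof}
First let $P$ be non-degenerate. Start at $O$ with no marks. While $C\neq F$, apply Lemma \ref{lem:step}, choosing a candidate other than $\supply_1$ whenever there is one.

We make one extra move. At the first moment when $\supply_1$ is the only candidate, we mark all edges of $C\cap F$ at $\supply_1$. To see that the marking stays valid, let $\{\supply_1,\delta\}$ be such an edge that is still unmarked. Then $\delta\in R$, and $\pi(\delta)=\pi(\supply_1)$ is minimal. If $C$ contained another unmarked edge $\{\sigma,\delta\}$, then $\sigma$ would be a second candidate. So $\delta$ becomes closed, and the newly marked edge is settled. The set of active edges does not change.

Let $C^*$ be the tree at this moment, or $C^*=F$ if the moment never comes. Each step marks a new edge, so the process ends at $F$. The resulting walk is monotone. It inserts only edges of $F$, each at most once.

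No edge at $\supply_1$ is inserted before we reach $C^*$. The edges of $C^*\cap F$ at $\supply_1$ are not deleted afterwards. So these edges are never inserted. Put
\[
A=\{j:\{\supply_1,\demand_j\}\notin C^*\},\qquad B=\{j:\{\supply_1,\demand_j\}\notin F\}.
\]
The set $A$ is filled in $C^*$, and $B$ is filled in $F$. So $v(A),v(B)\leq U$, and both inequalities are strict by non-degeneracy. Hence $|A\cup B|=|A|+|B\setminus A|\leq\tau$. The number of pivots is at most
\[
(m+n-1)-(n-|A\cup B|)\leq m-1+\tau .
\]

Now let $P$ be degenerate. After adding to $c$ a small multiple of a cost vector that exposes $F$, we may assume that $F$ is the unique optimum. A walk that is monotone for the new cost is monotone for the old one. Let $P_\varepsilon$ arise by adding $\varepsilon$ to every demand and $n\varepsilon$ to $u_1$. For small $\varepsilon>0$, this polytope is non-degenerate and has the same $U$ and $\tau$ as $P$.

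As $\varepsilon\to0$, the vertices of $P_\varepsilon$ tend to vertices of $P$, every vertex of $P$ is such a limit, and optimal vertices tend to $F$. By Proposition \ref{prop:trees}, adjacent vertices have equal or adjacent limits. Start the walk above at a vertex that tends to $O$, and pass to a sequence $\varepsilon\to0$ along which it uses the same trees. The limit is a monotone walk from $O$ to $F$ with at most $D$ steps.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:hierarchy}]
Lemma \ref{lem:upper} gives $\MD\leq D$. Lemmas \ref{lem:low}, \ref{lem:middle} and \ref{lem:top} give $\kappa\geq D-1$ in all cases, $\kappa\geq D$ if $\tau\neq n-1$, and $\CD_e\geq D$ unless the margins are exceptional. Since $\CD_e\geq\kappa$, Theorem \ref{thm:main} follows. Together with Lemma \ref{lem:generic}, these bounds also give Theorem \ref{thm:hierarchy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
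We have $\tau=n$ exactly when the demands can be divided into two sets of total greater than $u_1$. So the first part follows from Theorem \ref{thm:main} and Lemma \ref{lem:tau}. The same is true of the second part, if the margins are not exceptional. If they are, then $S>2U$ and hence $t\leq n-1=\tau$. So $t=\tau$, and Theorem \ref{thm:main} gives the claim again.
\end{proof}

\section{The graph diameter for $2{\times}n$--transportation polytopes}\label{sec:two}

Let $m=2$, so that $U=u_2\leq S/2$ and $\tau\leq n-1$. A vertex has exactly one \emph{mixed} demand $q$, served by both supply nodes. We write the vertex as $(Z,q)$, where $Z$ is the set of demands served by $\supply_2$ alone. A pair $(Z,q)$ with $q\notin Z$ is a vertex if and only if
\begin{equation}\label{eq:buffer}
U-v_q<v(Z)<U .
\end{equation}
For a split $(A,q,B)$, both $(A,q)$ and $(B,q)$ are vertices. We call the split \emph{blocked} if $A$ cannot be turned into $B$ by $n-1$ removals and additions of single elements so that \eqref{eq:buffer} holds throughout.

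The following criterion decides the exceptional case for $m=2$.

\begin{lemma}\label{lem:blocked}
For $n\geq3$, a non-degenerate $2{\times}n$--transportation polytope has $\CD_e=n$ if and only if some split is blocked.
\end{lemma}

\begin{proof}
Lemma \ref{lem:upper} gives $\CD_e\leq n$. For a split $(A,q,B)$, the vertices $O=(A,q)$ and $F=(B,q)$ satisfy $|O\setminus F|=n-1$. A walk of length $n-1$ between them keeps both edges at $\demand_q$. So such a walk exists if and only if the split is not blocked. It remains to show that every other pair $O=(Z,q)$, $F=(Z',q')$ has distance at most $n-1$.

If $q=q'$, then some demand $j\neq q$ is served by the same supply node in both vertices. They lie in a face that is a $2{\times}(n-1)$--transportation polytope, and Lemma \ref{lem:upper} applies.

Let $q\neq q'$. List the indices $j$ with $y^F_{2j}>y^O_{2j}$, and separately those with $y^F_{2j}<y^O_{2j}$. Order the lists so that $q$ is first in its list and $q'$ is last in its list. Move the first unfinished column of each list towards its final value, both at the same speed, until one of them arrives. Then repeat. The two lists are exhausted simultaneously, so there are at most $n-1$ moves. During a move, only the two moving columns are mixed. At its end, at most one column is mixed. By Proposition \ref{prop:trees}, every move runs along an edge.
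\end{proof}

\begin{example}
The margins $u=(5,3)$, $v=(2,2,4)$ are exceptional, with $D=3$. The two splits have $q=3$ and are not blocked, as $Z=\emptyset$ satisfies \eqref{eq:buffer}. The polytope is a pentagon, with diameter $D-1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We reduce from the NP-complete problem \textsc{Partition} \cite{karp}: given positive integers $a_1,\dots,a_r\leq T$ with sum $2T$, is there a subset with sum $T$? In both constructions the demands are even and the two supplies are odd, so the polytopes are non-degenerate.

First take
\[
u=(6T+3,\ 2T+1),\qquad v=(2a_1,\dots,2a_r,\ 2T+2,\ 2T+2).
\]
The last two demands exceed $U=2T+1$, so $\tau\leq r=n-2$. By Theorem \ref{thm:main}, $\CD_e=1+\tau$. Thus $\CD_e\geq r+1$ if and only if the instance has a solution.

Next take
\[
u=(6T+1,\ 4T+1),\qquad v=(2a_1,\dots,2a_r,\ 2T,\ 2T,\ 2T+2).
\]
In a split we have $v(A),v(B)\leq4T$. This forces $q=n$ and $v(A)=v(B)=4T$. One split is given by $A_0=[r]$ and $B_0=\{r+1,r+2\}$. So the margins are exceptional, and $D=n$. Condition \eqref{eq:buffer} reads $2T\leq v(Z)\leq4T$.

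Suppose that $(A_0,n,B_0)$ is not blocked. Just before the first element of $B_0$ is added, we must have $Z\subseteq[r]$ and $v(Z)=2T$. So the instance has a solution.

Conversely, suppose that it has a solution. Then in every split, both $A$ and $B$ consist of two parts of total $2T$. This is clear if $r+1$ and $r+2$ lie on different sides, and otherwise the solution provides the parts. Remove one part of $A$, add one part of $B$, and then do the same with the other two parts, always one element at a time. This respects \eqref{eq:buffer}, so no split is blocked.

By Lemma \ref{lem:blocked}, we have $\CD_e\geq D$ if and only if the instance has no solution.
\end{proof}

\end{document}
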